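\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[$P_n$-induced-saturated graphs from orthogonality]{$P_n$-induced-saturated graphs \\ from orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $P_n$-induced-saturated if it has no induced path on $n$ vertices, but acquires one whenever a single edge is deleted or added. Dvo\v{r}\'ak (2020) proved that such graphs exist for all $n\geq 6$. We give a short proof of this theorem by linear algebra. Our graph records non-orthogonality between lines in $\F_7^{n-2}$. A dimension count rules out an induced $P_n$, and after any one change such a path can be read off from an orthogonal basis.
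\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite graphs. We call $G$ \textit{$H$-induced-saturated} if $H$ is not an induced subgraph of $G$, but is an induced subgraph of every graph obtained from $G$ by deleting one edge or by adding one edge. This note concerns the case where $H$ is $P_n$, the path on $n$ vertices.

Examples are easy to find for $n=2,3$, and by a result of Martin and Smith \cite{martin} there are none for $n=4$. Axenovich and Csik\'os \cite{axenovich} asked what happens for longer paths. R\"aty \cite{raty} found an example for $n=6$, and Cho, Choi and Park \cite{cho} extended it to all larger multiples of three. In 2020, Dvo\v{r}\'ak \cite{dvorak} proved the following.

\begin{theorem}\label{main}
If $n\geq 6$, then some finite graph is $P_n$-induced-saturated.
\end{theorem}

Examples for the remaining case $n=5$ were found by Bonamy, Groenland, Johnston, Morrison and Scott \cite{bonamy} using a computer. For recent accounts of the subject, see \cite{choi,fan}.

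To our knowledge, the proof in \cite{dvorak} is the only earlier proof of Theorem \ref{main}. It joins a cycle of length $n-1$ to its complement by a matching. An induced $P_n$ is excluded by a case analysis of how the path meets the two halves, with $n=6$ checked separately, and the deleted and added edges are handled by eleven explicit vertex sets.

We use a different graph, for which none of the three required properties needs a division into cases. The idea is that if adjacency means non-orthogonality, then $P_n$ needs $n-1$ dimensions, whereas $P_n$ with a suitable edge added or removed fits into $n-2$. The price is size: our graph has exponentially many vertices, while Dvo\v{r}\'ak's has $2n-2$.

Section 2 defines the graph and records two elementary facts about it. Section 3 verifies the three properties.

\section{Construction}

Fix $n\geq 6$ and put $d=n-2\geq 4$. Equip $\F_7^d$ with the usual dot product, and call $N(v)=v\cdot v$ the \textit{norm} of $v$. Define $G_n$ as follows.
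\begin{quote}
The vertices of $G_n$ are the vectors of non-zero norm in $\F_7^d$, where scalar multiples of one another are identified. Distinct vertices $x,y$ are adjacent if and only if $x\cdot y\neq 0$.
\end{quote}

Graphs of this kind are classical, and the ideas we borrow come from the minimum rank problem. Grout \cite{grout} used non-orthogonality in projective spaces to describe the graphs of bounded minimum rank over a finite field. Claim \ref{free} below is the standard lower bound on the minimum rank of a path, and fact (B) is the device behind the usual upper bound by clique covers; see the survey of Fallat and Hogben \cite{fallat}. What we add is the application to induced saturation.

By an \textit{orthogonal basis} we mean a basis of pairwise orthogonal vectors of non-zero norm.

\medskip
\textbf{(A)} \textit{If $U$ is a subspace with $U^\perp\not\subseteq U$, then $U^\perp$ contains a vector of non-zero norm. Hence any pairwise orthogonal vectors of non-zero norm extend to an orthogonal basis.}
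\medskip

Indeed, if $N$ vanishes on $U^\perp$, then $2v\cdot w=N(v+w)-N(v)-N(w)=0$ for all $v,w\in U^\perp$, so $U^\perp\subseteq U^{\perp\perp}=U$. Pairwise orthogonal vectors of non-zero norm are independent and their span $U$ satisfies $U\cap U^\perp=\{0\}$, so we can keep adding such vectors until $U=\F_7^d$.

Given an orthogonal basis $e_1,\dots,e_d$, the \textit{support} of a vertex $\sum_i\alpha_ie_i$ is $\{i:\alpha_i\neq 0\}$.

\medskip
\textbf{(B)} \textit{Every subset of $\{1,\dots,d\}$ of size one or two is the support of a vertex. Two vertices with distinct supports of size at most two are adjacent if and only if their supports meet.}
\medskip

For $\{i\}$ take $e_i$. For $\{i,j\}$ take $e_i+e_j$ or $e_i+2e_j$: their norms differ by $3N(e_j)\neq0$, so at least one of them is a vertex. Finally, the dot product of $\sum_i\alpha_ie_i$ and $\sum_i\beta_ie_i$ is $\sum_i\alpha_i\beta_iN(e_i)$. This sum has one non-zero term for each index in both supports, and there is at most one such index.

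Figure \ref{fig} shows the two induced subgraphs that we will obtain from (B).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm,thick,
 dot/.style={circle,fill=black,inner sep=1.8pt},
 lab/.style={below=3pt,font=\scriptsize}]
\foreach \h in {0,-1.8}{
  \foreach \p in {0,1,2,3,4,6,7}{\node[dot] at (\p,\h) {};}
  \draw (0,\h)--(2,\h);
  \draw (3,\h)--(4.6,\h);
  \draw (5.4,\h)--(7,\h);
  \node at (5,\h) {$\cdots$};
  \node[lab] at (0,\h) {$\{1\}$};
  \node[lab] at (1,\h) {$\{1,2\}$};
  \node[lab] at (2,\h) {$\{2\}$};
  \node[lab] at (4,\h) {$\{3,4\}$};
  \node[lab] at (6,\h) {$\{d-1,d\}$};
  \node[lab] at (7,\h) {$\{d\}$};
}
\draw (2,0)--(3,0);
\draw (1,0) to[bend left=40] (3,0);
\node[lab] at (3,0) {$\{2,3\}$};
\node[above=3pt] at (1,0) {$x$};
\node[above=3pt] at (3,0) {$y$};
\node[lab] at (3,-1.8) {$\{3\}$};
\node[above=3pt] at (2,-1.8) {$x$};
\node[above=3pt] at (3,-1.8) {$y$};
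\end{tikzpicture}
\caption{Two induced subgraphs of $G_n$, labelled by supports. Deleting $xy$ from the first, or adding $xy$ to the second, gives $P_n$.}
\label{fig}
\end{figure}

\section{Proof that the graph is induced-saturated}

\begin{claim}\label{free}
The graph $G_n$ has no induced $P_n$.
\end{claim}

\begin{proof}
Suppose that $x_1,\dots,x_n$ is an induced path. For each $i<n$, the vector $x_{i+1}$ is orthogonal to $x_1,\dots,x_{i-1}$ but not to $x_i$, so $x_i$ is not in the span of $x_1,\dots,x_{i-1}$. Thus $x_1,\dots,x_{n-1}$ are linearly independent, which is impossible in dimension $n-2$.
\end{proof}

\begin{claim}\label{delete}
If $x,y$ are adjacent vertices of $G_n$, then $G_n-xy$ has an induced $P_n$.
\end{claim}

\begin{proof}
It suffices to find an orthogonal basis in which $x$ has support $\{1,2\}$ and $y$ has support $\{2,3\}$. For then (B) provides $d+2=n$ vertices, including $x$ and $y$, with supports
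\[
\{1\},\ \{1,2\},\ \{2\},\ \{2,3\},\ \{3,4\},\ \dots,\ \{d-1,d\},\ \{d\},
\]
and in this order they form a path whose only chord is $xy$.

Scale $y$ so that $x\cdot y=1$. As $x,y$ are independent, there is a vector $u$ with $u\cdot x=1$ and $u\cdot y=0$. The Gram--Schmidt process applied to $u,x,y$ gives the pairwise orthogonal vectors
\[
e_1=u,\qquad e_2=x-e_1/s_1,\qquad e_3=y-e_2/s_2,
\]
whose norms are
\[
s_1=N(u),\qquad s_2=N(x)-1/s_1,\qquad s_3=N(y)-1/s_2.
\]
Provided that $s_1,s_2,s_3$ are in turn non-zero, (A) extends $e_1,e_2,e_3$ to an orthogonal basis, and $x,y$ have the required supports. Each of these three conditions excludes at most one value of $N(u)$, so it remains to show that at least four values are available.

Let $U$ be the span of $x$ and $y$. Since $\dim U^\perp=d-2\geq 2$ and $x\notin U^\perp$, we have $U^\perp\not\subseteq U$. By (A), some $w\in U^\perp$ has $N(w)\neq0$. We may replace $u$ by $u+tw$ for any $t\in\F_7$. Now $N(u+tw)$ is a polynomial of degree two in $t$, so it takes each value at most twice, and therefore takes at least four values.
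\end{proof}

\begin{claim}\label{add}
If $x,y$ are distinct non-adjacent vertices of $G_n$, then $G_n+xy$ has an induced $P_n$.
\end{claim}

\begin{proof}
Since $x\cdot y=0$, by (A) there is an orthogonal basis with $e_2=x$ and $e_3=y$. By (B) there are $d+2=n$ vertices, including $x$ and $y$, with supports
\[
\{1\},\ \{1,2\},\ \{2\}\qquad\text{and}\qquad \{3\},\ \{3,4\},\ \dots,\ \{d-1,d\},\ \{d\}.
\]
These sets are distinct because $d\geq4$. The vertices induce two paths with no edges between them, the first ending at $x$ and the second starting at $y$. The edge $xy$ joins them into an induced $P_n$.
\end{proof}

Together, Claims \ref{free}, \ref{delete} and \ref{add} prove Theorem \ref{main}.

We remark that any prime $p\geq7$ could be used in place of $7$. On the other hand, the proofs of Claims \ref{delete} and \ref{add} both use $d\geq4$, so the argument does not cover $n=5$.

\end{document}
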